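# The cubic stability threshold for diffusive Lotka–Volterra systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a number κ(A) to the interaction matrix A of a diffusive Lotka–Volterra system with any number of species and any signs of interaction. If κ(A) > 0, a single equilibrium attracts all positive solutions, in every habitat and for all diffusion rates. If κ(A) < 0, then on any domain of dimension at least two, suitable growth rates reproduce any flow on a compact manifold, up to a small C¹ error. For a predator and its prey the threshold is bc = 9 + 6√3. We also show that coexistence states of the classical constant-coefficient predator–prey Dirichlet problem need not be unique.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. We consider
$$\partial_tu_i=d_i\Delta u_i+u_i\big(m_i(x)-(Au)_i\big),\qquad i=1,\dots,N,\tag{1}$$
with Neumann conditions for all species or Dirichlet conditions for all species. Here $d_i>0$, $m_i\in C^\infty(\overline\Omega)$, and $A=(a_{ij})$ is a constant real matrix with $a_{ii}>0$. The phase space $X$ is $C(\overline\Omega)^N$ or $C_0(\Omega)^N$, respectively. A *coexistence state* is an equilibrium with all components positive.

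The basic question is which species survive, and whether the outcome depends on the initial data. Unequal diffusion rates are a central obstacle. Chen and Hung [1] handled them for travelling waves by a maximum principle linking $\sum\alpha_iu_i$ to $\sum\alpha_id_iu_i$, and deduced a nonexistence theorem for three species. We determine, apart from a borderline case, the matrices for which the outcome is unique in every habitat.

### Previous results

- **Homogeneous habitats.** For constant $m_i$ and Neumann conditions, global convergence follows from the quadratic Volterra–Lyapunov condition: $\sum\lambda_i\xi_i(A\xi)_i>0$ for all $\xi\ne0$, with some $\lambda_i>0$ (Goh, Hastings, Takeuchi–Adachi [2]).
- **Two competitors.** Following work of Dockery, Hutson, Mischaikow and Pernarowski [3], of Lou, and of Lam and Ni, He and Ni [4] classified the dynamics in heterogeneous habitats when $a_{12}a_{21}\le a_{11}a_{22}$. Their proof uses monotonicity of the semiflow, which fails for three competitors and for predation.
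- **Many competitors.** Ni, Shi and Wang [5] proved global stability by weighted Lyapunov functionals, under restrictions on the heterogeneity.
- **Predator and prey.** The classical Dirichlet problem has at most one coexistence state on an interval (López-Gómez–Pardo), and at most one radial coexistence state on a ball (Dancer–López-Gómez–Ortega) [6]. To my knowledge, uniqueness on general domains has remained open; see [7] for recent work. Lou and Xin [8] recently found a Hopf bifurcation in a predator–prey model with spatially varying reaction coefficients.

### New results

Put $\Gamma_i(\xi)=|\xi_i|\,\xi_i\,(A\xi)_i$ and
$$\kappa(A)=\sup_{\lambda\in(0,\infty)^N}\ \min_{\xi\ne0}\ \frac{\sum_i\lambda_i\Gamma_i(\xi)}{\sum_i\lambda_i|\xi_i|^3}.$$

Call $A$ *universally stable* if the following holds for all $n$, $\Omega$, $d_i$, $m_i$ and both boundary conditions. There is an equilibrium $\theta\ge0$ such that every solution with $u_i(0)\ge0$ and $u_i(0)\not\equiv0$ for all $i$ is global and converges uniformly to $\theta$.

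**Theorem 1.** *If $\kappa(A)>0$, then $A$ is universally stable.*

A *closed walk* is a sequence $i_0,i_1,\dots,i_\ell=i_0$ with $\ell\ge2$, $i_{r-1}\ne i_r$ and $a_{i_{r-1}i_r}\ne0$. Its *sign* is the sign of $\prod_r(-a_{i_{r-1}i_r})$. Call $A$ *non-monotone* if it is irreducible and has a negative closed walk. Examples are a predator with its prey, and three or more mutual competitors.

**Theorem 2.** *Let $\kappa(A)<0$ and $n\ge2$. Fix any $\Omega$, any $d_i>0$ and either boundary condition. Let $g$ be a smooth vector field on a compact manifold $\Sigma$ without boundary, not necessarily connected, and let $\delta>0$. Then there are*

- *smooth growth rates $m_i$ and a constant $\tau>0$,*
- *a $C^1$ embedding $E:\Sigma\to X$ whose values have all components positive in $\Omega$,*
- *a vector field $\tilde g$ on $\Sigma$ with $\|\tilde g-g\|_{C^1}<\delta$,*

*such that $E(y(\tau t))$ solves (1) for every orbit $y$ of $\tilde g$. If $A$ is non-monotone, $E(\Sigma)$ can be made asymptotically stable.*

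A finite set $\Sigma$ gives arbitrarily many coexistence states. A circle gives a periodic orbit, and an Anosov flow gives chaos. The number of species, the interactions, the diffusion rates and the domain all stay fixed.

The threshold can be computed. Rescale the unknowns so that $a_{ii}=1$.

**Corollary 3.**

*(a) For $N=2$ and $a_{12}a_{21}>0$, we have $\kappa(A)=1-\sqrt{a_{12}a_{21}}$.*

*(b) The predator–prey matrix $\begin{pmatrix}1&b\\-c&1\end{pmatrix}$, with $b,c>0$, is universally stable if and only if $bc\le9+6\sqrt3$.*

*(c) Let $N\ge3$ and $a_{ij}=a>0$ for all $i\ne j$. Then $A$ is universally stable if and only if $a\le a_N:=1/(1+\gamma_N)$, where*
$$\gamma_N=\max_{\xi\ne0}\frac{-\big(\sum|\xi_i|\xi_i\big)\big(\sum\xi_i\big)}{\sum|\xi_i|^3}.$$
*Here $a_3=0.962\ldots$, and $a_N$ has order $1/N$.*

*Beyond the thresholds in (b) and (c), Theorem 2 applies with asymptotic stability.*

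Part (a) recovers the He–Ni threshold. In a homogeneous habitat with Neumann conditions, all $b,c$ in (b) and all $a<1$ in (c) give global convergence. The new thresholds are therefore effects of spatial structure.

By (b), the classical problem
$$-\Delta u=u(m_1-u-bv),\qquad-\Delta v=v(m_2+cu-v),\qquad u=v=0\ \text{ on }\partial\Omega\tag{2}$$
has at most one coexistence state when $bc\le9+6\sqrt3$. Some restriction is needed even when all coefficients are constant.

**Theorem 4.** *There are a smooth bounded domain $\Omega\subset\mathbb R^2$ and positive constants $m_1,m_2,b,c$ for which (2) has at least three coexistence states.*

The case $\kappa(A)=0$ is not classified in general. The growth rates in Theorem 2 may change sign and differ between species. In particular, the conjecture of [3] on $N$ species with a common growth rate is not settled here.

## 2. Proof of Theorem 1

Write $h_i(u)=m_i-(Au)_i$. Fix $\lambda_i>0$ and $\kappa_0>0$ such that
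$$\sum_i\lambda_i\Gamma_i(\xi)\ge\kappa_0|\xi|^3\qquad(\xi\in\mathbb R^N).\tag{3}$$

**Step 1: boundedness.** We use a quadratic version of the pair in [1], together with a time integration in the manner of Kanel'. Set
$$p=\sum\lambda_iu_i^2,\qquad q=\sum\lambda_id_iu_i^2.$$
Suppose $u\ge0$ satisfies the boundary condition and $\partial_tu_i\le d_i\Delta u_i+u_ih_i(u)+1$. Multiply by $2\lambda_iu_i$ and sum. By (3), the cubic terms absorb all lower-order terms, so
$$\partial_tp\le\Delta q-q-p+K,\qquad\partial_\nu q=0,\tag{4}$$
with $K$ independent of $u$.

Now let $u\ge0$ solve (1). After a small shift in time it is smooth up to $t=0$. Integrating (4) over $\Omega$ bounds $\|u(t)\|_2$.

The function $Q=\int_0^te^sq\,ds$ satisfies $-\Delta Q+Q\le\|p(0)\|_\infty+Ke^t$. The maximum principle gives $Q\le\|p(0)\|_\infty+Ke^t$. Hence, throughout the interval of existence,
$$\sup_x\int_{(t-1)_+}^t|h_i(u)(x,s)|^2\,ds\le C.\tag{5}$$

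For $s\le1$, the heat kernel of $d_i\Delta$ satisfies $G_i(s,x,y)\le Cs^{-n/2}e^{-|x-y|^2/(Cs)}$. By scaling, for $\tau\le1$,
$$\int_\Omega\Big(\int_0^\tau G_i(s,x,y)^2\,ds\Big)^{1/2}dy\le C\sqrt\tau.$$
Let $M=\sup_{[0,T]}\|u\|_\infty$, and apply Duhamel's formula on $[(t-\tau)_+,t]$. Estimate the reaction term by Cauchy–Schwarz in time and (5). For $t\ge\tau$, estimate the linear term by the $L^2$ bound. This gives
$$M\le\|u(0)\|_\infty+C\tau^{-n/4}+C\sqrt\tau\,M.$$
A small $\tau$ bounds $M$ independently of $T$. So $u$ is global and bounded, and its orbit for $t\ge1$ is precompact in $C^2(\overline\Omega)^N$.

**Step 2: an equilibrium that no species can invade.** For $0<\varepsilon\le1$, define $w=T(v)$ by
$$-d_i\Delta w_i+(1+h_i(v)^-)w_i=(1+h_i(v)^+)v_i^++\varepsilon$$
with the boundary condition. The map $T$ is continuous and compact on $X$.

If $u=sT(u)$ with $0\le s\le1$, then $u\ge0$ and $-d_i\Delta u_i\le u_ih_i(u)+1$. Thus (4) gives $q\le K$. By Schaefer's theorem there is a positive solution of
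$$-d_i\Delta u_i=u_ih_i(u)+\varepsilon,$$
bounded independently of $\varepsilon$. Testing with the principal eigenfunction shows that $d_i\Delta+h_i(u)$ is a negative operator.

Letting $\varepsilon\to0$ along a subsequence gives an equilibrium $\theta\ge0$ with
$$L_i:=d_i\Delta+h_i(\theta)\le0\quad\text{for all }i.$$
Each $\theta_i$ is either positive in $\Omega$ or identically zero.

**Step 3: a cubic Lyapunov functional.** Put $\xi=u-\theta$, so that $\partial_tu_i=L_iu_i-u_i(A\xi)_i$. Define
$$\Phi(r)=\int_1^r\frac{|s-1|(s-1)}{s}\,ds\ge0,\qquad\text{so that}\qquad\Phi''(r)=|1-r^{-2}|.$$
Let
$$F_i=\int\theta_i^2\,\Phi(u_i/\theta_i)\quad\text{if }\theta_i>0,\qquad F_i=\tfrac12\int u_i^2\quad\text{if }\theta_i\equiv0.$$
Weighted entropies with Volterra's function in place of $\Phi$ appear in [5]. The cubic choice is suggested by the Hölder argument in the linear stability proof of [4].

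Suppose $\theta_i>0$, and put $r=u_i/\theta_i$. Then $\theta_iL_iu_i=d_i\operatorname{div}(\theta_i^2\nabla r)$ and $\theta_iu_i\Phi'(r)=|\xi_i|\xi_i$. Therefore
$$F_i'=-D_i-\int\Gamma_i(\xi),\qquad D_i=d_i\int\theta_i^2\,\Phi''(r)|\nabla r|^2\ge0.\tag{6}$$
In the Dirichlet case, Hopf's lemma bounds $r$ and $1/r$ locally uniformly in $t>0$. Then $\theta_i\nabla r=\nabla u_i-r\nabla\theta_i$ is bounded, so no boundary term arises.

If $\theta_i\equiv0$, then (6) holds with $D_i=-\langle L_iu_i,u_i\rangle\ge0$.

Thus $F=\sum\lambda_iF_i\ge0$ satisfies $F'\le-\kappa_0\int|u-\theta|^3$, and so $\int_1^\infty\!\int|u-\theta|^3<\infty$. Since $u$ is uniformly continuous on $\overline\Omega\times[1,\infty)$, it converges uniformly to $\theta$. ∎

**Lemma 5 (a borderline case).** *The matrix $A$ is also universally stable if there are positive vectors $\lambda,\lambda',\lambda''$ such that*

- *$\lambda\cdot\Gamma\ge0$ on $\mathbb R^N$,*
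- *$\lambda'\cdot\Gamma>0$ on $[0,\infty)^N\setminus\{0\}$,*
- *$\sum\lambda_i''\xi_i(A\xi)_i>0$ for $\xi\ne0$.*

*Proof.* Steps 1 and 2 use (3) only for $\xi\ge0$, so they work with $\lambda'$. By (6), $F$ decreases and each $D_i$ is integrable in time.

Let $\tilde u$ be a limit of time translates of $u$. By Fatou's lemma, $F(\tilde u)<\infty$, so $\tilde u_i>0$ whenever $\theta_i>0$. Also all $D_i$ vanish on $\tilde u$, which gives $L_i\tilde u_i=0$.

At each $x$, therefore, $\partial_t\tilde u_i=-\tilde u_i(A(\tilde u-\theta))_i$. Volterra's function $\sum\lambda_i''(\tilde u_i-\theta_i\log\tilde u_i)$ shows that $\tilde u(x,t)\to\theta(x)$. So $\theta$ lies in the $C^1$ limit set of $u$. Since $F$ is $C^1$-continuous at $\theta$, we get $F\to0$, and hence $u\to\theta$. ∎

## 3. Proof of Corollary 3

We use Theorem 2, which is proved in Sections 4 and 5.

The number $\kappa$ is unchanged by $A\mapsto D^{-1}AD$ with $D$ positive diagonal. If $A$ commutes with a group of signed permutations acting transitively on the indices, then $\lambda=(1,\dots,1)$ is optimal. To see this, take a minimiser for equal weights. For any $\lambda$, sum the numerator and the denominator over its orbit. The ratio of these sums does not depend on $\lambda$.

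In (a) and (b) we may thus assume $|a_{12}|=|a_{21}|=\beta$ and $\lambda=(1,1)$.

(a) Here $\Gamma_1+\Gamma_2=|x|^3+|y|^3\pm\beta xy(|x|+|y|)$, so $\kappa=1-\beta$.

(b) Here $\Gamma_1+\Gamma_2=|x|^3+|y|^3+\beta xy(|x|-|y|)$ and $\beta^2=bc$. So $\kappa=1-\beta/\beta_*$, where, with $s=t+1/t$,
$$\beta_*^2=\min_{t>1}\frac{(t^3+1)^2}{t^2(t-1)^2}=\min_{s>2}\frac{(s+2)(s-1)^2}{s-2}=9+6\sqrt3.$$
The minimum is attained at $s=1+\sqrt3$. At the threshold, Lemma 5 applies with $\lambda''=(1,1)$ and $\lambda'=(1,\eta)$ for small $\eta$.

(c) Here $\sum\Gamma_i=(1-a)\sum|\xi_i|^3+a(\sum|\xi_i|\xi_i)(\sum\xi_i)$, so $\kappa=1-a(1+\gamma_N)$.

For $N=3$, a positive quotient requires, up to symmetry, $\xi=(t,-x,-y)$ with $t,x,y\ge0$ and $x^2+y^2<t^2<(x+y)^2$. For fixed $x+y$, the best choice is $x=y$. Hence
$$\gamma_3=\max_{t>0}\frac{(t^2-2)(2-t)}{t^3+2}=0.0391\ldots.$$
Repeating the optimal vector gives $\gamma_N\ge\lfloor N/3\rfloor\gamma_3$, and Hölder's inequality gives $\gamma_N\le N$. At $a=a_N<1$, Lemma 5 applies with equal weights. ∎

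## 4. Proof of Theorem 2: finite networks

We split each species into many nearly isolated colonies and let colonies of different species overlap in a prescribed way. This section treats the resulting ordinary differential equations. The general strategy of realising dynamics on invariant manifolds goes back to Smale, Poláčik and Vakulenko [9].

### 4.1 Networks and their responses

A *network* has finitely many *colonies* $k$, each of a species $i(k)$, and finitely many *sites* $p$ with weights $\mu_p>0$. Colony $k$ has an amplitude $t_{kp}\ge0$ at site $p$. At each site, at most one colony of each species has positive amplitude. Put
$$M_k=\sum_p\mu_pt_{kp}^2,\qquad B_{kl}=a_{i(k)i(l)}\sum_p\mu_p\,t_{kp}^2\,t_{lp}.\tag{7}$$
A site used by only one colony is *private*. It adds a positive number to one diagonal entry of $B$.

Declare some colonies *terminal* (block index $T$) and the rest *internal* (block index $I$). The network is *regular* if, in some ordering, all leading principal minors of $B_{II}$ are nonzero. It is *stable* if they are all positive. Its *response* is
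$$S=B_{TT}-B_{TI}B_{II}^{-1}B_{IT}.$$
Gluing networks along their terminals adds their responses, and scaling all weights scales the response. Both operations preserve regularity and stability.

**Lemma 6.** *Let $\kappa(A)<0$. Every real square matrix is a limit of responses of regular networks. If $A$ is non-monotone, stable networks suffice.*

*Proof.* **Step 1: a negative principal minor.** Fix $0<s<-\kappa(A)$. The convex hull of
$$\{(\Gamma_i(\xi)+s|\xi_i|^3)_{i=1}^N:\ |\xi|=1\}$$
is compact, and it meets $(-\infty,0]^N$. Otherwise, strict separation and a small perturbation would give positive weights showing $\kappa(A)\ge-s$.

So there are finitely many vectors $\xi^p$ and weights $\mu_p>0$ such that
$$\sum_p\mu_p\Gamma_i(\xi^p)<0$$
for every $i$ for which some $\xi_i^p\ne0$. Give each such species two colonies, $(i,+)$ and $(i,-)$. For each $p$, take two sites of weight $\mu_p$, labelled $\xi^p$ and $-\xi^p$. At a site labelled $\xi$, colony $(i,\pm)$ has amplitude $\xi_i^\pm$.

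For the vector $e$ with $e_{(i,\pm)}=\pm1$, formula (7) gives
$$(Be)_{(i,\pm)}=\pm\sum_p\mu_p\Gamma_i(\xi^p).$$
Hence $(B+D)e=0$ for a positive diagonal matrix $D$. Expanding $\det(B+D)=0$ in principal minors of $B$ shows that one of these minors is negative.

**Step 2: a negative response.** Use private sites to add a small multiple of the identity to $B$, so that all principal minors are nonzero and one remains negative. Choose a minimal set $J$ of colonies with $\det B_J<0$, and delete all others. All proper principal minors of $B_J$ are positive.

Make one colony of $J$ terminal, and call its species $i_0$. This network is stable, and its response $\det B_J/\det B_{II}$ is negative. Moreover $|J|\ge2$, and $B_J$ is irreducible by minimality. Therefore $i_0$ lies on a closed walk of $A$.

Now take any number of terminals, all of species $i_0$. Let $\mathcal S$ be the closure of the set of responses of stable networks. It is a closed convex cone. By the above and by using private sites, it contains all matrix units $\pm E_{kk}$.

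**Step 3: off-diagonal entries.** Take a closed walk $i_0,\dots,i_\ell=i_0$ of sign $\sigma$, and terminals $k\ne l$. Form a chain of colonies $k=k_0,k_1,\dots,k_\ell=l$, where $k_r$ has species $i_r$ and the intermediate colonies are internal. For each $r$, use one site of weight 1 at which $k_{r-1}$ has amplitude 1 and $k_r$ has amplitude $\eta$.

The matrix $B$ is tridiagonal, with
$$B_{k_{r-1}k_r}=\eta\,a_{i_{r-1}i_r},\qquad B_{k_rk_{r-1}}=\eta^2a_{i_ri_{r-1}}.$$
As $\eta\to0$, the block $B_{II}$ tends to a positive diagonal matrix, so the network is stable. Cramer's rule gives
$$S_{kl}=-\frac{\eta^\ell\prod_r(-a_{i_{r-1}i_r})}{\det B_{II}},\qquad S_{lk}=O(\eta^{2\ell}).$$
Cancel the diagonal of $S$, multiply by $\eta^{-\ell}$, and let $\eta\to0$. This shows $-\sigma E_{kl}\in\mathcal S$. Traversing the walk twice gives $-E_{kl}\in\mathcal S$.

If $A$ is non-monotone, some closed walk through $i_0$ meets a negative closed walk. Inserting the latter changes the sign. So both signs occur, and $\mathcal S$ contains every matrix.

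In general, add one more terminal $o$ and approximate the response $-E_{ko}-E_{ol}-E_{oo}$. Declaring $o$ internal gives a regular network with response close to $+E_{kl}$. ∎

### 4.2 Networks carry arbitrary dynamics

Fix $\Sigma$, $g$ and $\delta$. Call a $C^1$ vector field $F$ on an open subset of a positive orthant *good* if it has a compact normally hyperbolic invariant manifold $\Sigma'$ with the following property. Some smooth map $\pi$ defined near $\Sigma'$ restricts to a diffeomorphism $\Sigma'\to\Sigma$, and $\|\tau^{-1}\pi_*F-g\|_{C^1}<\delta$ for some $\tau>0$. When $A$ is non-monotone, we also require $\Sigma'$ to be normally attracting.

We use two standard consequences of Fenichel's theorems [10].

- **(F1)** Goodness persists under perturbations that are $C^1$-small near $\Sigma'$.
- **(F2)** Consider a smooth system $\dot z=F(z,w)$, $\varepsilon\dot w=H(z,w,\varepsilon)$. Suppose $H(z,\cdot,0)$ has a positive hyperbolic zero $w(z)$, smooth for $z$ in a compact box. Suppose $F(z,w(z))$ is good inside that box. Then the full system is good for small $\varepsilon>0$. When $A$ is non-monotone, $w(z)$ is required to be a sink.

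**Proposition 7.** *Let $\kappa(A)<0$. There is a network containing every species, with all $M_k>0$, whose colonies are matched in pairs $\{k,k'\}$ of equal species, such that*
$$M_k\dot z_k=c_k(z_{k'}-z_k)+z_k\big(b_k-(Bz)_k\big)\tag{8}$$
*is good for some $b_k\in\mathbb R$ and $c_k=c_{k'}>0$.*

*Proof.* **Step 1: an unrestricted interaction matrix.** Embed $\Sigma$ inside a compact box in a positive orthant, with nearest-point retraction $\pi$. For large $K$, the field
$$G(y)=g(\pi y)-K(y-\pi y)$$
is good. Extend it smoothly from a neighbourhood of $\Sigma$ to the box.

The functions $(1+\zeta\cdot y)^{-1}$ with $\zeta\ge0$ span a dense subspace of $C^1$ on the box, because their $\zeta$-derivatives at $0$ give all monomials. Approximate $G_j(y)/y_j$ by $\sum_lc_{jl}(1+\zeta_l\cdot y)^{-1}$. By (F1) and (F2), the system
$$\dot y_j=y_j\sum_lc_{jl}w_l,\qquad\varepsilon\dot w_l=1-w_l(1+\zeta_l\cdot y)$$
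is good for small $\varepsilon$. It has the form
$$\dot z=s+z\circ(b-Sz),\tag{9}$$
where $s\ge0$ and $\circ$ is the componentwise product. By Lemma 6 and (F1), we may take $S$ to be the response of a regular network, and of a stable one if $A$ is non-monotone.

**Step 2: internal colonies.** Let $\Delta_r$ be the leading principal minors of $B_{II}$, with $\Delta_0=1$. Put $D=\operatorname{diag}(1,\eta,\eta^2,\dots)$. As $\eta\to0$, the eigenvalues of $DB_{II}$ are $\eta^{r-1}(\Delta_r/\Delta_{r-1}+o(1))$, as one reads from the characteristic polynomial. This is the Fisher–Fuller scaling. Fix a small $\eta$, so that $-DB_{II}$ is hyperbolic, and is a sink if the network is stable.

Consider
$$\dot z=s+z\circ(b+RB_{TI}\mathbf 1-B_{TT}z-B_{TI}w),$$
$$\varepsilon D^{-1}\dot w=w\circ(RB_{II}\mathbf 1-B_{IT}z-B_{II}w).$$
For large $R$, the fast zero $w(z)=R\mathbf 1-B_{II}^{-1}B_{IT}z$ is positive on the relevant box. Its Jacobian is $-R(\mathrm{Id}+O(1/R))DB_{II}$. The reduced equation is (9), so (F2) applies.

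We now have a good system
$$\widetilde M_k\dot z_k=s_k+z_k\big(b_k-(Bz)_k\big),\qquad\widetilde M_k>0,$$
in which $B$ is the full matrix of a network. By (F1), we may assume that all $s_k>0$.

**Step 3: partners.** Put $c_k=s_k$. Give each colony $k$ a partner $k'$ of the same species, with one private site and the equation
$$\dot z_{k'}=c_k(z_k-z_{k'})+\varepsilon^{-1}z_{k'}(1-z_{k'}).$$
In the equation for $z_k$, replace $s_k$ by $c_kz_{k'}=c_k(z_{k'}-z_k)+c_kz_k$, and absorb the last term into $b_k$. For each species, also add two colonies of the partner type, matched with each other. The new variables are fast, with a sink at 1. By (F2), the system is good when this new $\varepsilon$ is small.

**Step 4: masses.** It remains to match the coefficients $\widetilde M_k$ of $\dot z_k$ with the numbers $M_k$ in (7). Choose $K$ with $K\widetilde M_k>M_k$ for all $k$. Give colony $k$ a private site with amplitude $\eta$ and weight $(K\widetilde M_k-M_k)/\eta^2$. Its mass becomes $K\widetilde M_k$, while $B_{kk}$ changes by $O(\eta)$. Rescale time and apply (F1) with $\eta$ small. ∎

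## 5. Proof of Theorem 2: from networks to habitats

We need a standard fact about high potential walls.

**Lemma 8.** *Let $O$ be a smooth bounded domain, with Dirichlet or Neumann conditions, or a circle. Let $O'\Subset O$ be a finite union of smooth domains with disjoint closures. Let $\chi\in C(\overline O)$ be nonnegative and vanish exactly on $\overline{O'}$. Suppose $W_L$ is uniformly bounded and $W_L\to W$ a.e. on $O'$.*

*Then, as $L\to\infty$, the resolvent of $d\Delta+W_L-L\chi$ converges in $L^2$ operator norm to the Dirichlet resolvent of $d\Delta+W$ on $O'$, extended by zero. Hence the eigenvalues and spectral projections converge.*

*Proof.* Let $f_L\rightharpoonup f$ in $L^2$, and solve $(\Lambda-d\Delta-W_L+L\chi)v_L=f_L$ with $\Lambda$ large. The energy identity bounds $\|v_L\|_{H^1}$ and $L\int\chi v_L^2$. So $v_L$ is precompact in $L^2$, and every limit lies in $H_0^1(O')$. Testing against $C_c^\infty(O')$ identifies the limit. This weak-to-strong convergence, with a compact limit operator, implies norm convergence. ∎

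Fix the network of Proposition 7.

**Step 1: geometry.** Identify the sites with distinct points of $\Omega$. For each species, we choose smooth domains with the following properties.

- Each pair $\{k,k'\}$ has a *room* $O\Subset\Omega$. Rooms of the same species have disjoint closures.
- The room compactly contains two *wells* $\omega_k,\omega_{k'}$ with disjoint closures.
- The well $\omega_k$ contains every site $p$ with $t_{kp}>0$.

To do this, start with balls and mark the required number of points in each well. Then move the marked points to the sites by a compactly supported diffeomorphism of $\Omega$. This is possible because $n\ge2$. Rooms of different species may overlap.

Take $0\le\beta\in C_c^\infty(\mathbb R^n)$ with $\int\beta^2=\int\beta^3=1$, and set $\beta_p(x)=\beta\big((x-p)/(\rho\mu_p)^{1/n}\big)$. Fix $\rho$ so small that these bumps have disjoint supports, with $\operatorname{supp}\beta_p\subset\omega_k$ whenever $t_{kp}>0$.

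Let $e_k>0$ be the principal Dirichlet eigenfunction of $\omega_k$, extended by zero, and put
$$\varphi_k=\eta e_k+\sum_pt_{kp}\beta_p.$$
As $\eta\to0$, we have $\int\varphi_k^2\to\rho M_k$ and $a_{i(k)i(l)}\int\varphi_k^2\varphi_l\to\rho B_{kl}$. Multiply (8) by $\rho$ and use (F1). We may then fix $\eta>0$ and assume that (8) is good with
$$M_k=\int\varphi_k^2,\qquad B_{kl}=a_{i(k)i(l)}\int\varphi_k^2\varphi_l.\tag{10}$$

On a well of species $i$, the function $-d_i\Delta\varphi_k/\varphi_k$ is smooth and is constant near the boundary. Extend these functions to one smooth $V_i$ on $\overline\Omega$. Then $d_i\Delta+V_i$ has principal Dirichlet eigenvalue 0 on each such well, with eigenfunction $\varphi_k$. Fix $\Lambda>\max_i\|V_i\|_\infty$.

**Step 2: migration between partners.** Consider the room $O$ of a pair $\{k,k'\}$ of species $i$. Let $\varphi=\varphi_k+\varphi_{k'}$, and let $\chi$ be the distance to its two wells. Solve
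$$(\Lambda-d_i\Delta-V_i+L\chi)\vartheta_L=\Lambda\varphi\ \text{ in }O,\qquad\vartheta_L=0\ \text{ on }\partial O.$$
By the maximum principle, $\vartheta_L>0$, $\vartheta_L\ge\varphi$, and $\vartheta_L$ decreases with $L$. By Lemma 8, $\vartheta_L\to\varphi$.

The Dirichlet operator
$$H_L=d_i\Delta+V_i-\Lambda(1-\varphi/\vartheta_L)-L\chi$$
annihilates $\vartheta_L$, so its principal eigenvalue is exactly 0. Lemma 8 also applies to $H_L$, and gives three facts:

- its second eigenvalue $-\nu(L)<0$ tends to 0;
- its third eigenvalue stays bounded away from 0;
- its top two eigenfunctions span a space converging to $\operatorname{span}(\varphi_k,\varphi_{k'})$.

The function $\nu$ is continuous. So for every small $\varepsilon>0$ we can choose $L=L(\varepsilon)$, tending to infinity as $\varepsilon\to0$, with
$$\nu(L)=\varepsilon c_k(M_k^{-1}+M_{k'}^{-1}).$$
On the two-dimensional top eigenspace, $H_L=-\nu(\mathrm{Id}-\Pi)$, where $\Pi$ is the orthogonal projection onto $\vartheta_L$. Consequently, $\varepsilon^{-1}H_L$ on this space converges to the migration operator
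$$(\mathcal Lz)_k=c_k(z_{k'}-z_k)/M_k,$$
written in the basis $\varphi_k,\varphi_{k'}$.

**Step 3: outer walls.** For each species, extend the room potentials continuously to $\overline\Omega$, keeping them below $\Lambda$. Subtract a large multiple of the distance to that species' rooms. Then approximate uniformly by a smooth potential $W_i\le\Lambda$.

For fixed $\varepsilon$, Lemma 8 lets us do this with error at most $\varepsilon^2$, both in the top spectral projection and in the operator restricted to its range.

Put $H=\bigoplus_i(d_i\Delta+W_i)$, and regard $\varphi_k$ as a vector function in component $i(k)$. We obtain $\gamma>0$, independent of $\varepsilon$, and a spectral projection $P$ of $H$ such that
$$H\le-\gamma\ \text{ on }\ker P,\qquad P\to P^0,\qquad\varepsilon^{-1}HP\to\mathcal LP^0.\tag{11}$$
Here $P^0$ is the orthogonal projection onto the span of all the $\varphi_k$. The limits are in $L^2$ operator norm as $\varepsilon\to0$.

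Since $W_i\le\Lambda$, comparison with the heat semigroup bounds $e^{tH}:X\to X$ for $t\le1$, and $e^H:L^2\to X$, uniformly in $\varepsilon$. With (11) this gives
$$\|P\|_{L^2\to X}\le C,\qquad\|HP\|_{L^2\to X}\le C\varepsilon,\qquad\|e^{tH}(\mathrm{Id}-P)\|_{X\to X}\le Ce^{-\gamma t}.\tag{12}$$
In particular, the functions $\psi_k=P\varphi_k$ form a basis of $PX$. They are bounded in $X$ and converge to $\varphi_k$ in $L^2$.

**Step 4: reduction.** Choose smooth $r_i$ equal to $b_k/M_k$ on each well $\omega_k$ of species $i$. Set
$$m_i=W_i+\varepsilon r_i,\qquad u=\varepsilon v.$$
Then (1) becomes
$$v_t=Hv+\varepsilon f(v),\qquad f_i(v)=v_i\big(r_i-(Av)_i\big).$$
Let $Z$ be a bounded neighbourhood of the invariant manifold of (8), with closure in the open orthant. Cut off $f$ smoothly for large $|v|$, leaving it unchanged on a neighbourhood of all values of $\sum z_k\psi_k$ and $\sum z_k\varphi_k$ with $z\in Z$. The cutoff can be chosen independently of $\varepsilon$. Now $f:X\to X$ is smooth and bounded, with bounded derivatives.

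By (12), the global invariant manifold theorem [11, §6.1] applies for small $\varepsilon$, with uniform constants. It gives an invariant graph
$$v=\sum_kz_k\psi_k+\sigma(z),\qquad P\sigma=0,\qquad\|\sigma\|_{C^1}\le C\varepsilon.$$
It also shows that every solution is shadowed by a solution on the graph. The error is at most $Ce^{-\gamma t/2}$ times the initial distance to the graph.

In the time variable $\varepsilon t$, the vector field on the graph converges in $C^1(Z)$ to
$$(\mathcal Lz)_k+M_k^{-1}\Big\langle\varphi_k,\ f\Big(\sum_lz_l\varphi_l\Big)\Big\rangle.$$
By (10), this is exactly (8). By (F1), the field on the graph is good for small $\varepsilon$. This yields $E$, $\tilde g$ and $\tau$, and the cutoff is inactive near $E(\Sigma)$. If $A$ is non-monotone, $E(\Sigma)$ is asymptotically stable within the graph. By shadowing, it is then asymptotically stable in $X$.

**Step 5: positivity.** Fix balls $K_k\Subset\omega_k$. The potential $W_{i(k)}$ is uniformly bounded on $\omega_k$. By (12) and interior elliptic estimates, component $i(k)$ of each $\psi_l$ converges uniformly on $K_k$. So for small $\varepsilon$, every complete orbit $v$ in $\varepsilon^{-1}E(\Sigma)$ has $v_{i(k)}>0$ on $K_k$.

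The componentwise negative part $w=v^-$ therefore has $w_{i(k)}=0$ on $K_k$. By Cauchy–Schwarz on each well, $\|P^0w\|_2^2\le(1-2c)\|w\|_2^2$ for a fixed $c>0$. Hence $\|(\mathrm{Id}-P)w\|_2^2\ge c\|w\|_2^2$ for small $\varepsilon$.

Testing the equation with $-w$ and using (11) gives
$$\tfrac12\tfrac{d}{dt}\|w\|_2^2\le(-\gamma c+C\varepsilon)\|w\|_2^2.$$
Since $w$ is bounded for all $t\in\mathbb R$, it vanishes. Every species has a colony, so the strong maximum principle makes all components positive. This proves Theorem 2. ∎

## 6. Proof of Theorem 4

We first find three solutions of a limit problem on the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$. We then encode its variable coefficient in the shape of a thin annulus.

**Lemma 9.** *For some real trigonometric polynomial $f$, the system*
$$w''=qw,\qquad-q''=w-f\qquad\text{on }\mathbb T\tag{13}$$
*has at least three nondegenerate solutions $(w,q)$ with $w>0$.*

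*Proof.* **Step 1: the total index.** Let $G$ invert $-\partial_s^2$ on functions of mean zero, with $G1=0$. For continuous $f$ with $\int f>0$, let $T_f(w)$ be the positive ground state of $-\partial_s^2+G(w-f)$, normalised to have integral $\int f$.

The map $T_f$ is smooth and compact on $C(\mathbb T)$. Its fixed points correspond to the solutions of (13) with $w>0$, and the two notions of nondegeneracy agree.

If $w=tT_f(w)$ with $0\le t\le1$, then $w\ge0$ and $\int w\le\int f$. This bounds $G(w-f)$ uniformly, and hence bounds $w$. So the total Leray–Schauder index is 1.

**Step 2: a fixed point of index $-1$.** Given a smooth $w>0$ and $\tau>0$, put $q=w''/w$ and $f=\tau w+q''$. Then $\tau w$ is a fixed point of $T_f$. The derivative of $T_f$ there is $\tau\mathcal K$, where
$$\mathcal K\zeta=-\mathcal N\mathcal R(w\,G\zeta),\qquad\mathcal N\zeta=\zeta-w\,\frac{\int\zeta}{\int w}.$$
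Here $\mathcal R$ inverts $-\partial_s^2+q$ on $w^\perp$, and $\mathcal Rw=0$. We choose $w$ so that $\mathcal K$ has an algebraically simple positive eigenvalue.

Take an interval $\omega\Subset(0,\pi)$, with positive principal Dirichlet eigenfunction $e$. Choose $\varphi=\eta e+\psi$, with $\eta>0$ and $0\le\psi\in C_c^\infty(\omega)$, such that
$$\mathcal I=\iint\Big(\frac\pi2-|s-s'|\Big)\varphi(s)^2\varphi(s')\,ds\,ds'<0.$$
For this, let $\psi$ be a fixed bump in $(3\pi/4,\pi)$ plus a spike in $(0,\pi/4)$ with small $L^1$ norm and large $L^2$ norm. The dominant term pairs the square of the spike with the bump, and it is negative. Let $\omega$ contain both supports, and take $\eta$ small.

Extend $\varphi''/\varphi$ from $\omega$ to a smooth $\pi$-periodic function $V$. Let $\chi\ge0$ be smooth and $\pi$-periodic, vanishing exactly on $\overline\omega\cup(\overline\omega+\pi)$. Let $w$ be the $L^2$-normalised positive ground state of $-\partial_s^2+V+L\chi$. It is $\pi$-periodic.

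By Lemma 8, the gap $\nu$ between the first two eigenvalues tends to zero as $L\to\infty$, while the third eigenvalue stays separated. With a suitable choice of sign, the first two eigenfunctions converge to
$$\varphi_\pm=c_0\big(\varphi\pm\varphi(\cdot-\pi)\big),\qquad c_0>0.$$
Thus $\nu\mathcal K$ converges in $L^2$ operator norm to the rank-one operator
$$\zeta\mapsto-\varphi_-\langle\varphi_+\varphi_-,G\zeta\rangle.$$
On $\pi$-antiperiodic functions, $G$ has kernel $\pi/4-|s-s'|/2$ on $(0,\pi)^2$. So the nonzero eigenvalue of the limit operator is $-c_0^3\mathcal I>0$. For large $L$, the real operator $\mathcal K$ therefore has a simple positive eigenvalue. Since $\mathcal K$ maps $L^2$ into $C(\mathbb T)$, the same holds on $C(\mathbb T)$.

The index of $\tau w$ changes sign when $1/\tau$ crosses this eigenvalue. So some $T_f$ has a nondegenerate fixed point of index $-1$.

**Step 3: three solutions.** This fixed point persists for nearby $f$. Apply the Sard–Smale theorem to the index-zero Fredholm map $w\mapsto w+(w''/w)''$, from positive $C^4$ functions to $C^0$. It gives a nearby $f$ for which all fixed points are nondegenerate. Their indices are $\pm1$ and sum to 1, so there are at least three. These persist when $f$ is replaced by a nearby trigonometric polynomial. ∎

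**A predator–prey system on the circle.** For large $R$, put $\mu=-f/R$ and $b=c=R^3$. Consider
$$-U''=U(R+\mu-U-bV),\qquad-V''=V(\mu+cU-V).\tag{14}$$
The substitution $U=R^{-4}w$, $V=R^{-3}(R+q)$ turns this into
$$w''=w\Big(q+\frac fR+\frac w{R^4}\Big),\qquad-q''=\Big(1+\frac qR\Big)\Big(w-f-\frac{R+q}{R^2}\Big).$$
This is a regular perturbation of (13). Fix $R$ so large that (14) has three nondegenerate positive solutions.

**The annulus.** Choose a complex polynomial $P(z)=\sum p_kz^k$ with
$$2\operatorname{Re}\sum_k(1+k)p_ke^{iks}=\mu(s).$$
For small $\varepsilon$, the map $\Psi(z)=ze^{\varepsilon^2P(z)}$ is injective and conformal near the closed unit disc. Let
$$\Omega=\Psi\big(\{e^{-\varepsilon\pi}<|z|<1\}\big).$$
Use the coordinates $z=e^{is-\varepsilon y}$, with $(s,y)\in S=\mathbb T\times(0,\pi)$. Then $\Delta=J^{-1}(\partial_s^2+\varepsilon^{-2}\partial_y^2)$, where
$$J=|z\Psi'(z)|^2=e^{-2\varepsilon y}\big(1+\varepsilon^2\mu(s)+O(\varepsilon^3)\big).$$

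Let $\ell_\varepsilon$ be the first Dirichlet eigenvalue of $-\phi''=\ell e^{-2\varepsilon y}\phi$ on $(0,\pi)$, so that $\ell_\varepsilon\to1$. Set
$$m_2=\varepsilon^{-2}\ell_\varepsilon,\qquad m_1=m_2+R,\qquad\mathcal A_\varepsilon=1-\partial_s^2+\varepsilon^{-2}\big(-\partial_y^2-\ell_\varepsilon e^{-2\varepsilon y}\big).$$
Problem (2) becomes
$$\begin{aligned}u&=\mathcal A_\varepsilon^{-1}\big[u\big(1+\mu_\varepsilon+J(R-u-bv)\big)\big],\\ v&=\mathcal A_\varepsilon^{-1}\big[v\big(1+\mu_\varepsilon+J(cu-v)\big)\big].\end{aligned}\tag{15}$$
Here $\mu_\varepsilon=m_2(J-e^{-2\varepsilon y})\to\mu$ and $J\to1$, both uniformly.

The transverse operator $-\partial_y^2-\ell_\varepsilon e^{-2\varepsilon y}$ is nonnegative. Its kernel converges to the span of $\sin y$, and its second eigenvalue tends to 3. It follows that
$$\langle\mathcal A_\varepsilon\phi,\phi\rangle\ge c_1\|\phi\|_{H^1(S)}^2\qquad(\phi\in H_0^1(S)),$$
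with $c_1>0$ independent of $\varepsilon$. It also follows that $\mathcal A_\varepsilon^{-1}\to(1-\partial_s^2)^{-1}\Pi$ in $L^2$ operator norm, where $\Pi$ projects onto $\sin y$ in the $y$ variable. Interpolating with the $H^1$ bound gives norm convergence from $L^2$ to $L^4$.

Hence the right side of (15), as a map on $L^4(S)^2$, converges in $C^1$ on bounded sets. The solutions of the limit equation are
$$(u,v)=\frac{\int_0^\pi\sin^2y\,dy}{\int_0^\pi\sin^3y\,dy}\,\big(U(s),V(s)\big)\sin y,$$
where $(U,V)$ solves (14), and nondegeneracy carries over. For small $\varepsilon$, the implicit function theorem gives three distinct solutions of (15), converging in $L^4$ to the three positive limits. They are smooth by elliptic regularity.

It remains to prove positivity. Write the first equation as $\mathcal A_\varepsilon u=Y_\varepsilon u$, where $Y_\varepsilon$ is bounded in $L^4$. Testing with $-u^-$ gives
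$$c_1\|u^-\|_{H^1}^2\le\|Y_\varepsilon\|_4\,|\{u<0\}|^{1/4}\,\|u^-\|_4^2.$$
The limit of $u$ is positive almost everywhere, so $|\{u<0\}|\to0$. Sobolev's inequality then forces $u^-=0$ for small $\varepsilon$. The same argument applies to $v$. By the strong maximum principle, all three solutions are coexistence states. ∎
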